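\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\syz}{\mathrm{Syz}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[te]{Definition}
\newtheorem{pr}[te]{Problem}

\title{Total stability of syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge2$, $n\ge N+1$ and $1\le d_1\le\cdots\le d_n$ be integers with $\sum d_i>(n-1)d_n$ and $\sum\binom{d_n-d_i+N}{N}\le\binom{d_n+N}{N}$. We prove that there are monomials of degrees $d_1,\ldots,d_n$ in $K[X_0,\ldots,X_N]$ whose syzygy bundle is stable, together with every bundle associated to it by an irreducible representation of $\GL_{n-1}$. The only exception is that of five quadrics in three variables. Both inequalities are necessary, and the characteristic is arbitrary.

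We also determine the monodromy group of every stable syzygy bundle. It is $\GSp_{n-1}$ if the ideal is Gorenstein of height three, and $\GL_{n-1}$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p\ge0$ and an integer $N\ge2$. Write $R:=K[X_0,\ldots,X_N]$, and let $\mm$ be the irrelevant ideal. Forms $f_1,\ldots,f_n\in R$ of positive degrees $d_1\le\cdots\le d_n$ define a reflexive sheaf
\[\syz(f_1,\ldots,f_n):=\ker\Big(\bigoplus_{i=1}^n\OO_{\pp^N}(-d_i)\longrightarrow\OO_{\pp^N}\Big).\]
We call it a syzygy \emph{bundle} only when the ideal $(f_1,\ldots,f_n)$ is $\mm$-primary. Stability always refers to the slope $\mu$.

Let $E$ be a reflexive sheaf of rank $r$ and $M$ a rational representation of $\GL_r$. We denote by $E_M$ the reflexive extension of the bundle associated to $E$ and $M$ on the locally free locus of $E$. We say that $E$ is \emph{totally stable} if $E_M$ is stable for every irreducible $M$. In that case $E$ and all its exterior powers are stable, and so are all its Schur powers if $p=0$. This paper solves the following problem.

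\begin{pr}\label{problem}
For which degrees $d_1,\ldots,d_n$ is there a family of monomials with stable syzygy bundle? For which can the bundle be chosen totally stable?
\end{pr}

The two questions have the same answer (theorem~\ref{main}). Apart from five quadrics in three variables, such a family exists if and only if $n\ge N+1$ and
\begin{equation}\label{num}
\sum_{i=1}^nd_i>(n-1)d_n,\qquad
\sum_{i=1}^n\tbinom{d_n-d_i+N}{N}\le\tbinom{d_n+N}{N}.
\end{equation}
For equal degrees $d$, these conditions reduce to $N+1\le n\le\binom{d+N}{N}$.

Stability of our families will be checked with Brenner's criterion \cite[corollary~6.4]{Bre08}; see also \cite[theorem~2.1]{Coa11}.

\begin{p}\label{criterion}
Let $f_1,\ldots,f_n$ be monomials generating an $\mm$-primary ideal, and put $d_J:=\deg\gcd(f_j:j\in J)$. Their syzygy bundle is stable if and only if
\[\frac{d_J-\sum_{j\in J}d_j}{|J|-1}<\frac{-\sum_{j=1}^nd_j}{n-1}\]
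for all $J\subsetneq\{1,\ldots,n\}$ with $|J|\ge2$.
\end{p}

The condition is necessary because its left side is the slope of $\syz(f_j:j\in J)$.

For equal degrees, the first question goes back to Brenner. It was answered for $N=2$ by Costa, Macias Marques and Mir\'o-Roig \cite{CMM10}, and for $N\ge3$ by Macias Marques and Mir\'o-Roig \cite{MM11} and, independently, by Coand\u{a} \cite{Coa11}. The main theorem of \cite{MM11}, which we both use and extend, is this.

\begin{te}\label{equal}
If $N+1\le n\le\binom{d+N}{N}$ and $(N,d,n)\ne(2,2,5)$, then some family of $n$ monomials of degree $d$ has a stable syzygy bundle.
\end{te}

For unequal degrees, the first inequality in (\ref{num}) is the strict form of a necessary condition of Brenner, who asked what happens for generic forms \cite[sections~2 and~8]{Bre08}. The second question concerns the monodromy group of the bundle, also called its holonomy or Tannaka dual group. Balaji and Koll\'ar \cite{BK08} studied this group over $\mathbb C$ and related it to the stability of symmetric powers. In characteristic zero, Kaid and Kasprowitz \cite{KK12} computed it for examples of syzygy bundles of degree zero. Kasprowitz \cite{Kas10} considered stable bundles on $\pp^N$ of rank $N$, degree zero and homological dimension one. He showed that the simple factors of the group have type~$A$, and conjectured that the group is $\mathrm{SL}_N$. Theorem~\ref{group} finds the group of every stable syzygy bundle, in any rank and characteristic.

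The paper is arranged as follows. In section~\ref{families} we construct stable families of monomials. Lemma~\ref{inflate} raises all degrees but one, and this reduces the problem either to theorem~\ref{equal} or to a range in which there are many monomials of the top degree. In that range, proposition~\ref{dense} places the monomials of lower degree alternately along two edges of the simplex of monomials. Section~\ref{tools} introduces the monodromy group and gives a criterion, in terms of invariant functions on a quadric, for it to be large. In section~\ref{total} we verify this criterion by letting a point of $\mathbb A^{N+1}$ tend to the origin, and we deduce the main theorem.

\section{Stable families of monomials of unequal degrees}\label{families}

In this section we answer the first question in problem~\ref{problem}. Put
\[d:=d_n,\quad s_i:=d-d_i,\quad s:=\sum s_i,\quad\delta:=d-s,\quad h(t):=\tbinom{t+N}{N}-1.\]
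Let $k$ be the number of non-zero $s_i$, so that $s_1\ge\cdots\ge s_k>0$ and $k<n$. Conditions (\ref{num}) become
\begin{equation}\label{num2}
\delta\ge1,\qquad n-1\le h(d)-\sum h(s_i).
\end{equation}
For a family of monomials, set $s_J:=\sum_{j\in J}s_j$ and $e(J):=d-d_J-s_J$. When $\delta\ge1$, the inequality in proposition~\ref{criterion} is
\begin{equation}\label{crit}
|J|-1<\frac{n-1}{\delta}\,e(J).
\end{equation}
It holds for every proper subset $J$ with $e(J)\ge\delta$. For $N=2$, Cook and Nagel \cite{CN13} read the criterion in a similar way, in terms of triangular punctures.

\begin{lem}\label{inflate}
Let $i<n$. If there are monomials of degrees $d_1,\ldots,d_n$ with stable syzygy bundle, the same is true after every $d_j$ with $j\ne i$ is increased by one.
\end{lem}
\begin{proof}
Let $f_1,\ldots,f_n$ be such a family. Stability gives $\delta\ge1$, since the bundle maps non-trivially to $\OO(-d)$. For $j\ne i$, let $b_j=(b_{j0},\ldots,b_{jN})$ be the exponent vector of $f_j/f_i$. It has a positive entry, for otherwise $e(\{i,j\})=-s_i\le0$, contrary to (\ref{crit}). Let $c(j)$ be the first index at which $b_j$ attains its maximum, and define
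\[f_i':=f_i,\qquad f_j':=X_{c(j)}f_j\quad(j\ne i).\]
A power of a variable remains a power of that variable, so the new ideal is $\mm$-primary. The numbers $d$ and $s_i$ grow by one, while $\delta$ and the other $s_j$ are unchanged. It is therefore enough to see that no $e(J)$ decreases.

If $i\in J$, the greatest common divisor does not change, because we only raise exponents which exceed those of $f_i$. So $e(J)$ does not change either.

If $i\notin J$, we must show that $d_J$ grows by at most one. Otherwise the greatest common divisor gains two variables $X_c$ and $X_{c'}$, with $c<c'$. Choose $j\in J$ with $b_{jc}$ minimal and $j'\in J$ with $b_{j'c'}$ minimal. Then $c(j)=c$ and $c(j')=c'$, which gives the contradiction
\[b_{jc}\ge b_{jc'}\ge b_{j'c'}>b_{j'c}\ge b_{jc}.\qedhere\]
\end{proof}

The polynomial $h$ has degree $N\ge2$, non-negative coefficients and no constant term. Hence it is superadditive on $[0,\infty)$. Moreover, if
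\[\Delta(x,e):=h(x+e)-h(x),\]
then $\Delta(x,e)/e$ is non-decreasing in $x\ge0$ and strictly increasing in $e>0$.

\begin{lem}\label{poly}
Let $t_1,\ldots,t_l$ be positive integers with sum $x$, where $l\ge2$, and let $e\ge x-t_1$. Then $h(x+e)-\sum h(t_j)\le\Delta(2x-1,e)$.
\end{lem}
\begin{proof}
We may replace $h(t)$ by $t^m$, with $m\ge1$. Expand both sides in powers of $e$. Since $x\le2x-1$, the terms of degree at least two compare as required. It remains to show that
\[x^m-\sum t_j^m\le me\big[(2x-1)^{m-1}-x^{m-1}\big].\]
For $m=1$ both sides vanish. For $m=2$ the left side is
\[2\sum_{j\ge2}t_j(t_1+\cdots+t_{j-1})\le2e(x-1).\]
For $m\ge3$ it is at most $x^m-t_1^m\le mex^{m-1}$, and $x\ge2$ gives $(2x-1)^{m-1}\ge(3x/2)^{m-1}\ge2x^{m-1}$.
\end{proof}

\begin{p}\label{dense}
Assume that (\ref{num2}) holds, that $s\ge1$, and that $n-1>\Delta(s-1,\delta)$. Then there are monomials of degrees $d_1,\ldots,d_n$ with stable syzygy bundle.
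\end{p}
\begin{proof}
Let $Y_1:=X_0$. For $i\ge2$, let $Y_i:=X_1$ if $i$ is even and $Y_i:=X_2$ if $i$ is odd. For $1\le i\le k$, define a monomial of degree $d_i$ by
\[f_i:=X_0^{s_{i+1}+\cdots+s_k}\,Y_i^{\delta+s_1+\cdots+s_{i-1}}.\]
Let $J\subseteq\{1,\ldots,k\}$ have least element $u$ and greatest element $w>u$. If the $Y_j$ with $j\in J$ are not all equal, then $d_J=s_{w+1}+\cdots+s_k$, so $e(J)\ge\delta$. If they are all equal, then $u\ge2$ and $e(J)=s_u+s_{u+1}+\cdots+s_w-s_J$. In this second case each $j\in J$ has $j-1\notin J$ and $s_{j-1}\ge s_j$, whence
\begin{equation}\label{zigzag}
e(J)\ge s_J-s_u\ge1,\qquad 2s_J\le s.
\end{equation}

The least common multiple of $f_i$ and $f_j$ has degree $d+e(\{i,j\})>d$. Hence exactly $h(d)+1-\sum_{i\le k}(h(s_i)+1)$ monomials of degree $d$ lie outside $(f_1,\ldots,f_k)$, and by (\ref{num2}) this number is at least $n-k$. List these monomials by non-decreasing exponent of $X_0$, beginning with the pure powers among them. Let $f_{k+1},\ldots,f_n$ be the first $n-k$ in the list. Since
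\[n-1>\Delta(s-1,1)=\tbinom{s+N-1}{N-1}\ge k+N-1,\]
all those pure powers are chosen. As $f_1$ is a power of $X_0$, the ideal is $\mm$-primary.

Let now $J\subsetneq\{1,\ldots,n\}$, with $|J|\ge2$, and put $e:=e(J)$ and $J_0:=J\cap\{1,\ldots,k\}$. Adding an index greater than $k$ to a non-empty set does not decrease its value of $e$. Since no member of the family divides another, the preceding estimates give $e\ge1$. To prove (\ref{crit}) we may assume $e<\delta$, and then
\begin{equation}\label{goal}
\Delta(s-1,e)\le\frac e\delta\,\Delta(s-1,\delta)<\frac{n-1}{\delta}\,e.
\end{equation}
No monomial of degree $d$ is divisible by two members of the family. Counting the multiples of $\gcd(f_j:j\in J)$ in degree $d$, we get
\begin{equation}\label{count}
|J|-1\le h(s_J+e)-\sum_{j\in J_0}h(s_j).
\end{equation}

\smallskip
\noindent{\sc Case 1:} $|J_0|\ge2$. Here $e(J_0)\le e<\delta$, so $J_0$ satisfies (\ref{zigzag}). By lemma~\ref{poly}, the right side of (\ref{count}) is at most $\Delta(2s_J-1,e)\le\Delta(s-1,e)$, and (\ref{goal}) applies.

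\smallskip
\noindent{\sc Case 2:} $|J_0|\le1$ and $s_J<s$. The right side of (\ref{count}) is $\Delta(s_J,e)\le\Delta(s-1,e)$, and (\ref{goal}) applies again.

\smallskip
\noindent{\sc Case 3:} $|J_0|=1$ and $s_J=s$. Then $k=1$ and $f_1=X_0^\delta$, and the greatest common divisor is $X_0^{\delta-e}$. For $1\le j\le\delta$, let $a_j$ count the monomials among $f_2,\ldots,f_n$ in which $X_0$ has exponent $\delta-j$. The number of available monomials with this exponent increases strictly with $j$, and we chose those with large $j$ first. Thus $a_1\le\cdots\le a_\delta$ and $a_1<a_\delta$, so that
\[|J|-1\le a_1+\cdots+a_e<\frac e\delta(a_1+\cdots+a_\delta)=\frac{n-1}{\delta}\,e.\qedhere\]
\end{proof}

Call the data \emph{exceptional} if $N=2$ and $(d_1,\ldots,d_n)=(2,2,2,2,2)$.

\begin{te}\label{monomials}
If $n\ge N+1$, conditions (\ref{num}) hold and the data are not exceptional, then there are monomials of degrees $d_1,\ldots,d_n$ with stable syzygy bundle.
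\end{te}
\begin{proof}
We use induction on $s$. The case $s=0$ is theorem~\ref{equal}. If $s\ge1$, lower every degree except $d_k$ by one. This lowers $d$ and $s_k$ by one, and preserves $\delta$ and the other $s_i$. The new degrees are at least $\delta$, so they are positive.

If the new data violate (\ref{num2}), superadditivity gives
\[n-1>h(d-1)-h(s-1)=\Delta(s-1,\delta),\]
and we apply proposition~\ref{dense}. If they satisfy (\ref{num2}) and are not exceptional, we apply the induction hypothesis and lemma~\ref{inflate}. If they are exceptional, the original degrees are $(2,3,3,3,3)$, and we take
\[X_0^2,\quad X_1^3,\quad X_1^2X_2,\quad X_1X_2^2,\quad X_2^3.\]
Here $e(J)=\delta=2$ if $1\in J$, and $e(J)\ge|J|-1$ otherwise. So (\ref{crit}) holds.
\end{proof}

\section{Some tools for the associated bundles}\label{tools}

We first recall the Tannakian construction of the monodromy group; compare \cite{BK08,KK12} and, for positive characteristic, \cite{Lan11}.

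The reflexive tensor product of two semistable reflexive sheaves on $\pp^N$ is semistable. This is classical for $p=0$. For $p>0$, semistable sheaves on $\pp^N$ are strongly semistable \cite[theorem~2.1]{MR83}, and tensor products preserve strong semistability by a theorem of Ramanan and Ramanathan \cite[theorem~6.1]{Lan04}.

Consider finite direct sums of semistable reflexive sheaves, graded by slope, with the morphisms that preserve the grading. Replace tensor products, images and cokernels by their reflexive hulls. This gives a rigid abelian tensor category over $K$, with the generic stalk as a fibre functor. The non-zero subobjects of a semistable sheaf are its saturated subsheaves of the same slope, so the simple objects are the stable sheaves.

Let $E$ be a stable reflexive sheaf of rank $r$ and non-zero slope. Since $K$ is algebraically closed, the Tannakian subcategory $\langle E\rangle$ generated by $E$ has a fibre functor over $K$ \cite[corollaire~6.20]{Del90}. Let $W\cong K^r$ be the image of $E$.

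\begin{defin}
The \emph{monodromy group} of $E$ is the closed subgroup scheme $G\subseteq\GL(W)$ for which the fibre functor identifies $\langle E\rangle$ with $\mathrm{Rep}(G)$.
\end{defin}

The exact tensor functor $M\mapsto E_M$ takes $\mathrm{Rep}(\GL_r)$ to $\langle E\rangle$, and corresponds to restriction to $G$. Thus $E_M$ is stable if and only if $M$ is irreducible under $G$. If scalars act trivially on $M$, then $H^0(E_M)=M^G$.

\begin{lem}\label{reductive}
The group scheme $G$ is reduced, connected and reductive. It contains the scalars and acts irreducibly on $W$.
\end{lem}
\begin{proof}
Irreducibility is the stability of $E$. The scalars come from the grading by slope.

Let $p>0$, and let $\Fr$ be the absolute Frobenius. For an object $A$, the sheaf $\Fr^*A$ is the image in $S^pA$ of the symmetric tensors in $A^{\otimes p}$. Hence $\Fr^*$ corresponds to the Frobenius twist of representations. Let $A$ be semistable and let $A'$ be a subobject of $\Fr^*A$. As in \cite{MR83}, the map
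\[A'\longrightarrow(\Fr^*A/A')\otimes\Omega_{\pp^N}\subseteq(\Fr^*A/A')(-1)^{N+1}\]
induced by the canonical connection vanishes, by comparison of slopes. By Cartier descent, $A'$ is the pull-back of a subobject of $A$. Now $G_{\rm red}$ is the stabilizer of a line in some representation of $\GL(W)$. A sufficiently high Frobenius twist of this line is $G$-stable. By what we have just seen, so is the line itself, and $G=G_{\rm red}$.

The algebra of functions on $G/G^0$ corresponds to a sheaf of commutative algebras with non-degenerate trace form and only constant global sections. It defines a connected \'etale cover of the complement of a set of codimension at least two. By purity and the simple connectedness of $\pp^N$, this cover has degree one, so $G$ is connected. Finally, a connected group with a faithful irreducible representation is reductive.
\end{proof}

Let a connected reductive group $H$ act linearly on $M$. A vector $y\in M$ is \emph{null} if $0\in\overline{Hy}$. Equivalently, all homogeneous invariants of positive degree vanish at $y$. We shall use the following result of Kempf \cite[theorem~3.4 and corollary~3.5]{Kem78}.

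\begin{te}\label{kempf}
If $y\ne0$ is null, its stabilizer lies in a parabolic subgroup $P\subseteq H$ with the following property. Every maximal torus of $P$ has a one-parameter subgroup $\gamma$, with associated parabolic subgroup $P$, such that $\lim_{\tau\to0}\gamma(\tau)y=0$.
\end{te}

\begin{lem}\label{notnull}
Let $M$ be a representation of $\GL_r$ on which scalars act trivially, and let $\psi\in H^0(E_M)$. Suppose that at some point where $E$ is locally free the value of $\psi$, written in a frame of $E$, is null for $\GL_r$. Then $\psi=0$.
\end{lem}
\begin{proof}
Suppose that the corresponding vector $\Psi\in M^G$ is not zero. If it were null for $\GL(W)$, the parabolic subgroup in theorem~\ref{kempf} would contain the irreducible group $G$, and so would be $\GL(W)$. Then $\gamma$ would be scalar and would act trivially on $M$, which is absurd.

Hence $u(\Psi)\ne0$ for some $\GL(W)$-invariant form $u$ of degree $m>0$. View $u$ as a linear function on the symmetric tensors in $M^{\otimes m}$. The endomorphism $u\circ\psi^{\otimes m}$ of $\OO$ is then multiplication by $u(\Psi)$. So $u$ vanishes at no value of $\psi$, contrary to the hypothesis.
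\end{proof}

Consider the quadric
\[Q:=\{(v,\xi)\in W\times W^*:\xi(v)=0\}.\]
Its coordinate ring is bigraded by the degrees in $v$ and $\xi$. The gradient $\partial_\xi\Phi$ of a polynomial $\Phi(v,\xi)$ takes values in $W$, and the gradient of $\xi(v)$ is $v$. Hence there is a well-defined $\GL(W)$-equivariant map
\[\nabla:K[Q]_{a,a}\longrightarrow{\textstyle\bigwedge^2}W\otimes K[Q]_{a+1,a-1},\qquad\Phi\longmapsto v\wedge\partial_\xi\Phi.\]
Scalars act trivially on its source and target.

\begin{p}\label{large}
Let $r=\dim W\ge3$, and let $G\subseteq\GL(W)$ be a connected reductive group which contains the scalars and acts irreducibly. Assume that $\nabla$ vanishes on $K[Q]_{a,a}^G$ for all $a\ge1$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $G=\GL(W)$;
\item[(ii)] $G=\GSp(W)$, for some symplectic form;
\item[(iii)] $p=2$, $r=6$, and the derived group $G'$ has type $G_2$.
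\end{enumerate}
In the last two cases, $W$ is isomorphic to the twist of $W^*$ by a character.
\end{p}
\begin{proof}
Fix a maximal torus $T$ of $G$.

\smallskip
\noindent{\sc Step 1:} \emph{every point of $Q$ is null for $G$.} It is enough to show that $K[Q]^G=K$. If this fails, there is a non-zero invariant $\Phi$ of bidegree $(a,a)$, since $G$ contains the scalars, and we take $a\ge1$ minimal. By hypothesis, $\Phi$ is killed by the vector fields
\[D_{ij}:=v_i\partial_{\xi_j}-v_j\partial_{\xi_i}.\]

Let $\theta$ be an automorphism of $G$ which acts on $T$ by inversion \cite[II.1.16]{Jan03}. Irreducible modules are determined by their weights, so there is an isomorphism $\iota:W\to W^*$ with $\iota(gv)=\theta(g)\iota(v)$. Let $\iota'$ be its inverse transpose. The automorphism $(v,\xi)\mapsto(\iota'\xi,\iota v)$ of $Q$ preserves the space of invariants of bidegree $(a,a)$. It exchanges the span of the $D_{ij}$ with the span of the fields
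\[D_{ij}':=\xi_i\partial_{v_j}-\xi_j\partial_{v_i}.\]
Therefore these fields also kill $\Phi$.

In suitable coordinates, a general point of $Q$ is $(e_1,e_2^*)$. At this point the fields $D_{1j}$, $D_{2j}'$ and $[D_{13},D_{23}']$ take the values
\[\partial_{\xi_j}\ (j\ne1),\qquad\partial_{v_j}\ (j\ne2),\qquad\partial_{\xi_1}-\partial_{v_2},\]
which span the tangent space. Thus $d\Phi=0$ at the generic point. This is impossible for $p=0$. For $p>0$ it shows that $\Phi$ is a $p$th power in the function field, and hence in the normal ring $K[Q]$. Its root is an invariant of smaller degree, a contradiction.

\smallskip
\noindent{\sc Step 2:} \emph{the weights of $W$ have multiplicity one, and any two are exchanged by a reflection in a root.} Let $S\subseteq T$ be a subtorus, and let $W_\chi$ be a weight space of $S$, of dimension $m\ge1$. Let $L$ be the centralizer of $S$ in $G$, and $B\supseteq T$ a Borel subgroup of $L$. We claim that
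\begin{equation}\label{levi}
m-1\le\dim L/B.
\end{equation}

The group $L$ acts on $Y:=W_\chi\times(W^*)_{-\chi}$, and the torus $S_0:=\{\chi(t)^{-1}t:t\in S\}$ fixes $Y$ pointwise. Apply theorem~\ref{kempf} to $0\ne y\in Y\cap Q$, choosing a maximal torus which contains $S_0$. We obtain a one-parameter subgroup of $L$ which drives $y$ to zero. It is conjugate in $L$ to a one-parameter subgroup $\gamma$ of $T$ which is dominant for $B$. Hence $y\in L\cdot Y_\gamma$, where $Y_\gamma$ is the part of $Y$ of positive $\gamma$-weight. There are finitely many subspaces $Y_\gamma$, and each is $B$-stable. Each has dimension at most $m$, because the two factors of $Y$ have opposite weights. Therefore
\[2m-1=\dim(Y\cap Q)\le m+\dim L/B,\]
which is (\ref{levi}).

Taking $S=T$ shows that the multiplicities are one. Given weights $\omega\ne\omega'$, take for $S$ the largest subtorus on which they agree. The roots of $L$ are the roots of $G$ proportional to $\omega-\omega'$, so $\dim L/B\le1$. By (\ref{levi}), such a root exists and $m=2$. Its reflection preserves $\{\omega,\omega'\}$ and changes the sign of $\omega-\omega'$, so it exchanges the two weights.

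\smallskip
\noindent{\sc Step 3:} \emph{conclusion.} The weights of $G'$ on $W$ form a single Weyl orbit $\Omega$ of $r$ points, which lie on a sphere. Their differences are proportional to roots, and span the same space as the roots because $W$ is faithful. Any three points of $\Omega$ give three pairwise non-proportional roots in a plane, and such roots belong to one irreducible component. It follows that the root system is irreducible.

Suppose that it is simply laced. Then the roots in each such plane form a system of type $A_2$, so all triangles in $\Omega$ are equilateral and $\Omega$ is a regular simplex. Thus $G$ has rank $r$ and at least $r(r-1)$ roots, and $G=\GL(W)$.

Otherwise the Weyl group contains $-1$. Then $\Omega=-\Omega$, so $\Omega$ is a multiple of the set of all roots of one length. Also $W$ is self-dual for $G'$, which gives the last assertion. In type $G_2$ we get $r=6$, and an irreducible module of this dimension exists only for $p=2$ \cite{Lub01}.

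In the remaining types no two roots form an angle of $30^\circ$. Taking differences, we see that no two points of $\Omega$ form an angle of $120^\circ$, and hence none form an angle of $60^\circ$. So any two are orthogonal or opposite. This excludes $F_4$ and leaves $B_l$ and $C_l$, with $r=2l$. In both cases
\[\dim G'=l(2l+1)=\dim\mathrm{Sp}_r>\dim\mathrm{SO}_r.\]
By Schur's lemma, the invariant bilinear form is symmetric or skew-symmetric. For $p\ne2$ it is alternating, by the last inequality. For $p=2$ it is alternating too, because its isotropic vectors form a submodule of codimension at most one. Hence $G'=\mathrm{Sp}(W)$.
\end{proof}

\section{Totally stable syzygy bundles on the projective space}\label{total}

We now apply these tools to syzygies. Until theorem~\ref{group}, the forms $f_1,\ldots,f_n$ are arbitrary, subject to two conditions: the ideal $I:=(f_1,\ldots,f_n)$ has height at least three, and $E:=\syz(f_1,\ldots,f_n)$ is stable. We write $G$ for the monodromy group of $E$, and $f$ for the column of the $f_i$. The rank of $E$ is $r=n-1$.

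The $f_i$ generate $I$ minimally, since a redundant generator would split a line bundle off $E$. Let $U:=\mathbb A^{N+1}\setminus V(I)$. The assumption on the height gives
\begin{equation}\label{depth}
H^0(U,\OO_U)=R,\qquad H^1(U,\OO_U)=0.
\end{equation}
The pull-back of $E$ to $U$ is a vector bundle, with fibres
\[E_x=\{v\in K^n:f(x)\cdot v=0\},\qquad E_x^*=K^n/Kf(x).\]

\begin{p}\label{nabla}
If $a\ge1$ and $\Phi\in K[Q]_{a,a}^G$, then $\nabla\Phi=0$.
\end{p}
\begin{proof}
Let $\phi$ and $\psi$ be the sections of associated sheaves which correspond to $\Phi$ and $\nabla\Phi$. Consider the bigraded domain
\[A:=K[v_1,\ldots,v_n,\xi_1,\ldots,\xi_n]/(v\cdot\xi),\]
and the subscheme $Z\subseteq U\times\mathrm{Spec}\,A$ defined by $f\cdot v=0$. The section $\phi$ gives a function on $Z$, of bidegree $(a,a)$, which is invariant under the translations $\xi\mapsto\xi+tf(x)$. This function is a section of the cokernel of the injective map
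\[f\cdot v:\OO_U\otimes A_{a-1,a}\longrightarrow\OO_U\otimes A_{a,a}.\]
By (\ref{depth}), it is the restriction of a polynomial $P(x,v,\xi)$ of bidegree $(a,a)$ in $(v,\xi)$.

Write $P_i:=\partial P/\partial\xi_i$. By translation invariance, $\sum f_iP_i$ vanishes on $Z$. Using (\ref{depth}) again, we find $C\in R\otimes A$ such that
\[\sum_{i=1}^nf_i\,(P_i-v_iC)=0\quad\text{in }R\otimes A.\]
Read this equation in $(I/\mm I)\otimes A$. The $f_i$ form a basis of $I/\mm I$, so $P_i\equiv v_iC$ modulo $\mm\otimes A$. Therefore $\Theta:=v\wedge\partial_\xi P$ satisfies
\begin{equation}\label{origin}
\Theta(0,v,\xi)=0\quad\text{whenever }v\cdot\xi=0.
\end{equation}
For $x\in U$, the restriction of $P$ to $E_x\times K^n$ differs from the pull-back of a polynomial representing $\phi(x)$ by a multiple of $v\cdot\xi$. Hence $\Theta$ represents $\psi$ on $Z$.

Fix $x\in U$. The subspaces $E_{\tau x}\subseteq K^n$, for $\tau\ne0$, extend to a subbundle of the trivial bundle on $\mathbb A^1$, which is free and a direct summand. So there are matrices $\alpha(\tau)$ and $\beta(\tau)$ over $K[\tau]$, of sizes $n\times r$ and $r\times n$, such that $\beta\alpha=1$ and the columns of $\alpha(\tau)$ are a basis of $E_{\tau x}$ for $\tau\ne0$. All these bases are frames of $E$ at the same point $[x]\in\pp^N$. In the frame given by $\tau$, the value of $\psi$ at $[x]$ is the map
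\[Q\longrightarrow{\textstyle\bigwedge^2}K^r,\qquad
(w,\eta)\longmapsto\big({\textstyle\bigwedge^2}\beta(\tau)\big)\,\Theta\big(\tau x,\,\alpha(\tau)w,\,\beta(\tau)^{t}\eta\big).\]
This expression is polynomial in $\tau$, and by (\ref{origin}) it vanishes at $\tau=0$. Thus the value of $\psi$ at $[x]$ is null for $\GL_r$, and lemma~\ref{notnull} gives $\psi=0$.
\end{proof}

For $n\ge4$, proposition~\ref{large} now applies to $G$. The next two lemmas decide among its three cases.

\begin{lem}\label{gorenstein}
Let $n\ge4$. Then $G\ne\GL(W)$ if and only if $I$ is Gorenstein of height three.
\end{lem}
\begin{proof}
If $G\ne\GL(W)$, then $E\cong E^*(t)$ for some $t$, by proposition~\ref{large}. By (\ref{depth}), the sections of $E$ over $U$ form the syzygy module of $I$, and those of $E^*$ form $R^n/Rf$. We obtain a free resolution
\begin{equation}\label{resolution}
0\longrightarrow R\stackrel{f}{\longrightarrow}R^n\stackrel{\Lambda}{\longrightarrow}R^n\stackrel{f^t}{\longrightarrow}R
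\end{equation}
of $R/I$. Since the height of $I$ is at least three, $I$ is Gorenstein of height three.

Conversely, such an ideal has a self-dual minimal resolution, so $E\cong E^*(t)$. Then $E\otimes E$ has a subobject of rank one. But $W\otimes W$ has no $\GL(W)$-stable line when $r\ge3$.
\end{proof}

\begin{lem}\label{G2}
Case {\rm(iii)} of proposition~\ref{large} does not occur for $E$.
\end{lem}
\begin{proof}
Let $p=2$, and take a counterexample with $\sum d_i$ minimal. By lemma~\ref{gorenstein} and the structure theorem of Buchsbaum and Eisenbud \cite{BE77}, we can choose the generators so that (\ref{resolution}) is a graded resolution with $\Lambda$ alternating.

We first check the known fact that $S^2I\to I^2$ is injective; compare \cite{KU92}. Consider the complex
\[0\longrightarrow R\oplus{\textstyle\bigwedge^2}R^n\longrightarrow R^n\otimes R^n\longrightarrow S^2R^n.\]
Its first map is given by $1\mapsto\sum e_i\otimes e_i$ and $a\wedge b\mapsto a\otimes\Lambda b-b\otimes\Lambda a$. Its second map is $a\otimes b\mapsto(\Lambda a)b$, with cokernel $S^2I$. At a point of $U$, the form $\Lambda$ is the sum of a symplectic form and the zero form on a line, and one sees directly that the complex is exact on the fibre. By the acyclicity lemma, it resolves $S^2I$. So $S^2I$ has no associated prime of height three or more. Its torsion is supported on $V(I)$, and is therefore zero.

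We have $G=G'\times\mathbb G_m$. Let $V$ be the space of octonions of trace zero, with its norm form. The polar form of the norm has radical $K\cdot1$. The six-dimensional irreducible modules for $G_2$ are the Frobenius twists of $V/K\cdot1$ \cite{Lub01}. A proper twist does not give a closed immersion, so $W^*\cong V/K\cdot1$ for a suitable scalar action of $\mathbb G_m$ on $V$.

Translate this into sheaves and pull back to $\mathbb A^{N+1}$. Outside a set of codimension at least two, we get an exact sequence of bundles
\[0\longrightarrow\OO z\longrightarrow\mathcal V\longrightarrow E^*\longrightarrow0\]
and a quadratic form $\nu$ on $\mathcal V$, with $\nu(z)$ constant. The polar form of $\nu$ comes from a symplectic form on $E^*$. As $E$ is simple, after scaling $\nu$ we may assume that this form is $\Lambda$.

A local splitting of the sequence gives a quadratic form $q$ on $\OO^n$, with polar form $\Lambda$ and with $q(f)=0$. Changing the splitting adds the square of a linear form to $q$. Let $\partial=\partial/\partial X_j$ act on coefficients. It kills squares, so the forms $\partial q$ glue and extend to a quadratic form $q'$ on $R^n$, with polar form $\partial\Lambda$. Differentiating $q(f)=0$ and using $\Lambda f=0$, we find $q'(f)=0$. Since $S^2I\to I^2$ is injective, there is a matrix $C$ over $R$ with
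\[q'(\xi)=(\Lambda\xi)\cdot(C\xi).\]
Polarizing gives $\partial\Lambda=\Lambda C+C^t\Lambda$. Hence
\[\Lambda\,\partial f=(\partial\Lambda)f=\Lambda Cf,\]
and so $\partial f-Cf\in Rf$.

Thus $I$ is stable under all partial derivatives. By Cartier descent, it is generated by squares of forms $g_1,\ldots,g_n$, and $E\cong\Fr^*E'$ with $E':=\syz(g_1,\ldots,g_n)$. The sheaf $E'$ is stable because $E$ is. The group $G$ is the image of the monodromy group of $E'$ under Frobenius, so the two groups have the same dimension. Hence $E'$ is also in case (iii), which contradicts minimality.
\end{proof}

\begin{te}\label{group}
Let $f_1,\ldots,f_n$ be forms of positive degree which generate an ideal $I$ of height at least three, and whose syzygy sheaf $E$ is stable. The monodromy group of $E$ is $\GSp_{n-1}$ if $I$ is Gorenstein of height three, and $\GL_{n-1}$ otherwise.

In particular, $E$ is totally stable unless $I$ is Gorenstein of height three and $n\ge5$. In that case $\bigwedge^2E$ has a subsheaf of rank one with the same slope.
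\end{te}
\begin{proof}
If $n=3$, then $I$ is a complete intersection, and lemma~\ref{reductive} forces $G=\GL_2=\GSp_2$. If $n\ge4$, combine lemma~\ref{reductive}, propositions~\ref{large} and~\ref{nabla}, and lemmas~\ref{gorenstein} and~\ref{G2}. The last assertions follow from the correspondence between subobjects of $E_M$ and $G$-submodules of $M$.
\end{proof}

\begin{co}\label{automatic}
A stable syzygy bundle is totally stable if $N\ge3$, or if it is defined by monomials.
\end{co}
\begin{proof}
An $\mm$-primary ideal has height $N+1$, which settles the first case. If an $\mm$-primary monomial ideal is Gorenstein, the monomials outside it are the divisors of its socle monomial. The ideal is then generated by $N+1$ pure powers, so $n=3$ if its height is three.
\end{proof}

This corollary applies in particular to all the stable families constructed in \cite{CMM10,MM11,Coa11}. Together with section~\ref{families}, it gives the main theorem.

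\begin{te}\label{main}
Let $N\ge2$, $n\ge N+1$ and $1\le d_1\le\cdots\le d_n$. If the data are not those of five quadrics in three variables, the following are equivalent:
\begin{enumerate}
\item[(a)] some family of forms of degrees $d_1,\ldots,d_n$ has a stable syzygy bundle;
\item[(b)] $\sum_id_i>(n-1)d_n$ and $\sum_i\binom{d_n-d_i+N}{N}\le\binom{d_n+N}{N}$;
\item[(c)] some family of monomials of degrees $d_1,\ldots,d_n$ has a totally stable syzygy bundle;
\item[(d)] a general family of forms of degrees $d_1,\ldots,d_n$ has a totally stable syzygy bundle.
\end{enumerate}
For five quadrics in three variables, {\rm(a)} and {\rm(b)} hold, but no family of forms has a totally stable syzygy bundle, and no family of monomials has a stable one.
\end{te}
\begin{proof}
Assume (a), and let $E$ be the bundle. It has rank at least two and maps non-trivially to $\OO(-d_n)$. Hence $\mu(E)<-d_n$, which is the first inequality in (b). It follows that $H^0(E(d_n))=0$, so $\bigoplus R_{d_n-d_i}\to R_{d_n}$ is injective. This gives the second inequality.

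Theorem~\ref{monomials} and corollary~\ref{automatic} show that (b) implies (c).

Assume (c). Stability is an open condition, so a general family has a stable syzygy bundle $E$. By theorem~\ref{group}, it can fail to be totally stable only if $n\ge5$, the number $t:=-2\mu(E)$ is an integer, and $H^0\big((\bigwedge^2E)(t)\big)\ne0$. The last condition is closed, and it does not hold for the family in (c). This proves (d), and (d) clearly implies (a).

For five quadrics in three variables, (b) is immediate. Coand\u{a} \cite[example~1.3]{Coa11} shows that the general syzygy bundle $E$ is stable, and that $H^0\big((\bigwedge^2E)(5)\big)\ne0$ for every five linearly independent quadrics without common zeros. As $(\bigwedge^2E)(5)$ has slope zero, no such bundle is totally stable, and linearly dependent quadrics do not even give a stable bundle. By corollary~\ref{automatic}, no family of monomials gives a stable bundle either.
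\end{proof}

\begin{thebibliography}{CMM10}

\bibitem[BK08]{BK08}
V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211.

\bibitem[Bre08]{Bre08}
H.~Brenner, \emph{Looking out for stable syzygy bundles}, with an appendix by G.~Hein, Adv. Math. \textbf{219} (2008), 401--427.

\bibitem[BE77]{BE77}
D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension~3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[Coa11]{Coa11}
I.~Coand\u{a}, \emph{On the stability of syzygy bundles}, Internat. J. Math. \textbf{22} (2011), 515--534; arXiv:0909.4435.

\bibitem[CN13]{CN13}
D.~Cook~II and U.~Nagel, \emph{Enumerations of lozenge tilings, lattice paths, and perfect matchings and the weak Lefschetz property}, arXiv:1305.1314.

\bibitem[CMM10]{CMM10}
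L.~Costa, P.~Macias Marques and R.~M. Mir\'o-Roig, \emph{Stability and unobstructedness of syzygy bundles}, J. Pure Appl. Algebra \textbf{214} (2010), 1241--1262.

\bibitem[Del90]{Del90}
P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, vol.~II, Progr. Math. 87, Birkh\"auser, 1990, 111--195.

\bibitem[Jan03]{Jan03}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KK12]{KK12}
A.~Kaid and R.~Kasprowitz, \emph{Semistable vector bundles and Tannaka duality from a computational point of view}, Exp. Math. \textbf{21} (2012); arXiv:1102.3637.

\bibitem[Kas10]{Kas10}
R.~Kasprowitz, \emph{Monodromy groups of vector bundles on $p$-adic curves}, arXiv:1005.5266.

\bibitem[Kem78]{Kem78}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[KU92]{KU92}
A.~R. Kustin and B.~Ulrich, \emph{A family of complexes associated to an almost alternating map, with applications to residual intersections}, Mem. Amer. Math. Soc. \textbf{95} (1992), no.~461.

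\bibitem[Lan04]{Lan04}
A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Lan11]{Lan11}
A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

\bibitem[L\"ub01]{Lub01}
F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem[MM11]{MM11}
P.~Macias Marques and R.~M. Mir\'o-Roig, \emph{Stability of syzygy bundles}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3155--3170; arXiv:1008.2733.

\bibitem[MR83]{MR83}
V.~B. Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, Algebraic geometry -- open problems (Ravello, 1982), Lecture Notes in Math. 997, Springer, 1983, 315--320.

\end{thebibliography}

\end{document}
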